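\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\mathring{\varepsilon}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Sp}{\mathbb{S}^3}

\begin{document}

\title{Future stability of self-gravitating fluids with extreme tilt:\\ A short proof by Riemann invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fournodavlos, Marshall and Oliynyk proved the future stability of homogeneous Einstein-Euler solutions on $\Sp$, with positive cosmological constant and $p=c_s^2\rho$, whose fluid velocity becomes null at infinity, for $\frac13<c_s^2<\frac37$. We give a short, self-contained proof of their theorem, in their gauge and with their norms. The fluid is described by its direction of motion and two Riemann invariants. In these variables the Euler equations have a diagonal symmetrizer, and stability follows from one energy inequality and one scalar transport estimate. The same argument covers $\frac13<c_s^2<\frac7{11}$ and needs four derivatives instead of seven. One convergence rate in the original statement, for the time component of the velocity, is false as printed. We prove it with the sharp exponent.
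\end{abstract}

\tableofcontents

\section{Introduction}

A universe filled with a perfect fluid, with cosmological constant $\Lambda=3H^2$, $H>0$, is governed by the Einstein-Euler system
\begin{align}\label{EE}
{\bf Ric}_{\mu\nu}-\tfrac12{\bf R}\,{\bf g}_{\mu\nu}+\Lambda{\bf g}_{\mu\nu}=T_{\mu\nu},\qquad {\bf D}^\mu T_{\mu\nu}=0,\qquad T_{\mu\nu}=(\rho+p)u_\mu u_\nu+p\,{\bf g}_{\mu\nu}.
\end{align}
Here $u$ is a future directed unit vector field, $\rho>0$, and $p=c^2\rho$ for a constant sound speed $c=c_s\in(0,1)$. We set
\begin{align}\label{param}
r=\frac{c^2}{1+c^2},\qquad A=\frac{3c^2-1}{1-c^2},\qquad v_\mu=\rho^ru_\mu,\qquad \tau=e^{-Ht},
\end{align}
so that $\frac{2r}{1-2r}=1+A$ and $\frac{1+A}{r}=4+2A$. An initial data set consists of a metric, a second fundamental form, a density and a velocity on a 3-manifold. In an orthonormal frame with normal $e_0$, they are subject to the constraints
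\begin{align}\label{constraints}
R-|k|^2+(\tr k)^2=2\Lambda+2T_{00},\qquad \nabla_Ik_{IJ}-e_J\tr k=-T_{0J}.
\end{align}

\subsection{Orthogonal and tilted fluids: The radiation threshold}

For $c^2\le\frac13$ the FLRW solutions of \eqref{EE} are stable towards the future \cite{RS,Sp,HS,LK,Ol1}. For $c^2>\frac13$ we have $A>0$, and the expansions of \cite{LEUW,Ren} predict a different regime, called extreme tilt: $u$ grows like $e^{AHt}$ and its direction tends to the light cone. Fournodavlos, Marshall and Oliynyk \cite[Theorem 1.1]{FMO} proved that this regime is stable when $c^2<\frac37$. The purpose of this paper is to give a short proof of their theorem.

\subsection{Main result: Stability of extreme tilt}

\subsubsection{The homogeneous backgrounds}

Let $Y_1,Y_2,Y_3$ be the standard frame of Killing fields on the round $\Sp$, with $[Y_i,Y_j]=2\epsilon_{ijl}Y_l$ and dual coframe $\psi^i$. A \emph{background} is a smooth solution of \eqref{EE} on $[T,+\infty)\times\Sp$, $T\ge0$, of the form
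\[
\wt{\bf g}=-dt^2+\wt g_{ij}(t)\psi^i\psi^j,\qquad \wt\rho=\wt\rho(t),\qquad \wt u=\cosh\wt\theta(t)\,\partial_t+\wt u^i(t)Y_i,\qquad\wt\theta\ge0,
\]
such that
\begin{align}\label{background}
\tau^A\cosh\wt\theta,\quad \tau^{-4-2A}\wt\rho\quad\text{and the eigenvalues of }\tau^2\wt g_{ij}\quad\text{lie between two positive constants.}
\end{align}
This includes the backgrounds of \cite[Theorem 1.1]{FMO}, for which these quantities have positive limits. Examples are constructed in \cite[Appendix B]{FMO}.

\subsubsection{The gauge}

We use the gauge of \cite{F,FMO}. The metric is ${\bf g}=-n^2dt^2+g_{ij}\psi^i\psi^j$, and $\Sigma_t$ denotes a level set of $t$. We take an orthonormal frame $e_0=n^{-1}\partial_t$, $e_I=e_I^iY_i$, and set
\[
k_{IJ}=-{\bf g}({\bf D}_{e_I}e_0,e_J),\qquad\gamma_{IJB}={\bf g}({\bf D}_{e_I}e_J,e_B)=-\gamma_{IBJ},\qquad a_I=n^{-1}e_In .
\]
The foliation is fixed by a parabolic lapse condition, and the frame by Fermi propagation:
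\begin{align}\label{gauge}
n-1=\tr\wt k(t)-\tr k,\qquad {\bf D}_{e_0}e_I=a_Ie_0 .
\end{align}
The background is put in the same gauge, starting from any orthonormal frame with constant coefficients $\wt e_I^{\,i}$ on $\Sigma_T$. Tensors are always expressed in their own frame. For any variable $f$, we write $\wt f$ for its background value, which depends only on $t$, and $\wh f=f-\wt f$.

\subsubsection{Main theorem}

Perturbations are measured by
\begin{align*}
\cN^{geom}_M(t)&=e^{2Ht}\big(\|\wh k\|_{H^M}^2+\|\wh\gamma\|_{H^M}^2+\|\wh e\|_{H^M}^2\big)+e^{3Ht}\|\wh n\|_{H^M}^2,\\
\cN^{fluid}_M(t)&=e^{2Ht}\|\wh v\|_{H^M}^2+e^{4(1+A)Ht}\|\wh{\rho^{2r}}\|_{H^M}^2 .
\end{align*}

\begin{theorem}\label{thm:main}
Let $\frac13<c^2<\frac7{11}$ and $N\ge4$, and fix a background. Consider a smooth initial data set on $\Sigma_T$ satisfying \eqref{constraints}, with a smooth orthonormal frame, and put
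\[
\eps^2=\cN^{geom}_N(T)+\cN^{fluid}_N(T).
\]
If $\eps$ is sufficiently small, then the future of $\Sigma_T$ in the maximal development is $[T,+\infty)\times\Sp$, in the gauge \eqref{gauge}, and for all $t\ge T$
\begin{align}
\label{main.est}\cN^{geom}_N(t)+\cN^{fluid}_{N-1}(t)+e^{-2AHt}\cN^{fluid}_N(t)&\le C\eps^2,\\
\label{improved}\|\wh k\|_{H^{N-2}}+\|\wh n\|_{H^{N-2}}&\le C\eps e^{-2Ht}.
\end{align}
Moreover, there are functions $(\wh e_I^{\,i})^\infty,\wh v_\mu^\infty,\wh{\rho^{2r}}^\infty$ on $\Sp$, with $H^{N-2}$ norms at most $C\eps$, such that
\begin{align}
\label{lim.e}\|\wh e_I^{\,i}-(\wh e_I^{\,i})^\infty e^{-Ht}\|_{H^{N-2}}&\le C\eps e^{-3Ht},\\
\label{lim.vI}\|\wh v_I-\wh v_I^\infty e^{-Ht}\|_{H^{N-2}}&\le C\eps e^{-2Ht},\\
\label{lim.v0}\|\wh v_0-\wh v_0^\infty e^{-Ht}\|_{H^{N-2}}&\le C\eps(e^{-Ht}+e^{-2AHt})e^{-Ht},\\
\label{lim.rho}\|\wh{\rho^{2r}}-\wh{\rho^{2r}}^\infty e^{-2(1+A)Ht}\|_{H^{N-2}}&\le C\eps(e^{-Ht}+e^{-2AHt})e^{-2(1+A)Ht}.
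\end{align}
The constant $C$ and the smallness threshold depend only on $N$ and the background.
\end{theorem}
\begin{proof}
Global existence and \eqref{main.est} are Proposition \ref{prop:global}. The rest is Proposition \ref{prop:asym}.
\end{proof}

\begin{remark}
In \cite[Theorem 1.1]{FMO} one has $c^2<\frac37$ and $N\ge7$, and the estimates \eqref{improved}--\eqref{lim.rho} are in $W^{N-4,\infty}$ or $W^{N-5,\infty}$. Both norms are controlled by $H^{N-2}$. The top order weight $e^{-2AHt}$ in \eqref{main.est} is the one stated in that theorem. It is stronger than the weight $e^{-4AHt}$ in the energy of \cite[Section 3.1]{FMO}. The initial frame is smooth in \cite[Section 2.3]{FMO} as well, and the remaining data may be taken in $H^N$, see Remark \ref{rem:rough}.
\end{remark}

\begin{remark}
Two points in the original statement need correcting.

(i) It gives the bound $C\eps e^{-2Ht}$ in \eqref{lim.v0}, as for $\wh v_I$. This fails for every $c^2\in(\frac13,\frac37)$, and \eqref{lim.v0} is sharp there, see Appendix \ref{app:sharp}.

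(ii) The background frame of \cite{FMO} is defined by Gram--Schmidt at each time, but is used in the proof as a Fermi propagated frame. We keep its value on $\Sigma_T$ and propagate it by \eqref{gauge}. With any other propagation, $\wh e$ would not vanish for $\eps=0$.
\end{remark}

\subsection{Previous work: Fixed backgrounds and two fluids}

On a fixed, exponentially expanding spacetime, stability of extreme tilt was proved by Oliynyk \cite{Ol2} for $c^2<\frac12$, and by Marshall and Oliynyk \cite{MO} for all $c^2\in(\frac13,1)$. After \cite{FMO}, its authors treated two self-gravitating fluids on $\mathbb T^3$, in the range $\frac13<c^2<\frac57$, which is larger than ours \cite{FMO2}. That proof uses a different gauge, differentiates the system twice, and applies a global existence theory for Fuchsian systems. Extreme tilt near a big bang is studied by Beyer \cite{Be}.

Several of our ingredients are borrowed. The velocity is split into modulus and direction in \cite{Ol2,MO,FMO2}. Giving the top derivatives of the density and the modulus the weight $\tau^A$, and estimating these two variables separately at one order less, is the scheme of \cite{MO}. The multipliers for the geometry, and the use of the momentum constraint, are those of \cite{FMO}, which follows \cite{F}. The Riemann invariants of a one-dimensional relativistic flow go back to Taub \cite{Taub}, see also \cite{ST}. Our fluid energy is the usual one for the linearized Euler equations \cite{Ch,Sp}, in diagonal form. Our contribution is the use of the Riemann invariants along the direction of tilt, together with a way of handling all error terms at once.

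\subsection{Method of proof: Changing variables before commuting}

In \cite{FMO} the Euler equations are differentiated in the components $v_I$. The energy then degenerates along $v$ by a factor $\tau^{2A}$, so an error of size $\tau$ costs $\tau^{1-2A}$. This forces $A<\frac12$, and the error terms have to be weighed one by one, at top order and again below it.

We write $u=\cosh\theta\,e_0+\sinh\theta\,\xi_Ie_I$ with $|\xi|=1$. The unknowns are $\xi$ and the Riemann invariants $\frac{c}{1+c^2}\log\rho\pm\theta$, denoted by $w_\pm$ after their linear growth in $t$ is removed. Two facts then give the theorem.
\begin{enumerate}
\item Each $w_\pm$ solves a scalar transport equation, and the system for $(w_+,w_-,\xi)$ has the diagonal symmetrizer $(1+c\tanh\theta,\,1-c\tanh\theta,\,2\sinh^2\theta)$. The energy bounds $\wh\xi$ and $\tau^A\wh w$ in $H^N$. The transport equations then bound $\wh w$ in $H^{N-1}$.
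\item The coefficients of the Euler equations depend on $w$ only through $e^{-2\theta}=O(\tau^{2A})$. So the loss of $\tau^{-A}$ in the top derivatives of $w$ is harmless there, for any $A>0$.
\end{enumerate}
The loss is felt only in the stress-energy tensor, which has size $\tau^4$. As the lapse carries the weight $\tau^{-3/2}$, we need $A<\frac52$, that is, $c^2<\frac7{11}$.

\subsection{Outline of the paper}

Section \ref{sec:setup} derives the equations and Section \ref{sec:boots} defines the energy. Section \ref{sec:est} proves global existence, and Section \ref{sec:asym} the asymptotics. No result of \cite{FMO} is used. Besides the $1+3$ form of the Einstein equations, we rely on the Sobolev and Moser inequalities and on two classical local existence theorems, recalled in Appendix \ref{app:local}.

\subsection{Notation}

Latin indices run from 1 to 3, Greek ones from 0 to 3, and repeated indices are summed. For a word $\iota$ in $\{1,2,3\}$, $Y^\iota$ is the corresponding product of the $Y_i$. Integrals are over $\Sigma_t$ with the volume form of the round sphere, and $\|f\|_{H^M}^2=\sum_{|\iota|\le M}\|Y^\iota f\|_{L^2}^2$, summed over components. The norms $W^{M,\infty}$ are defined likewise, and $H^{M+2}\subset W^{M,\infty}$. Constants $C$ depend on the background (including $T$) and on the number of derivatives. Finally,
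\[
\kappa=\min\{\tfrac12,\,A,\,\tfrac52-A\}>0 .
\]
Note that $\tau\le1$ and that $\tau^\kappa$ is integrable on $[T,+\infty)$.

\section{Setting up the problem}\label{sec:setup}

\subsection{The reduced equations}

The Einstein equations say that ${\bf Ric}=\Lambda{\bf g}+S$, where $S_{\mu\nu}=(1+c^2)\rho u_\mu u_\nu+\frac12(1-c^2)\rho\,{\bf g}_{\mu\nu}$.

\begin{lemma}
The geometric variables satisfy
\begin{align}
\label{e.eq}\partial_te_I^i&=nk_{IC}e_C^i,\\
\label{gamma.eq}\partial_t\gamma_{IJB}&=nk_{IC}\gamma_{CJB}+\nabla_B(nk)_{IJ}-\nabla_J(nk)_{IB},\\
\label{k.eq}\partial_tk_{IJ}&=-\nabla_I\nabla_Jn+n(Ric_{IJ}+\tr k\,k_{IJ}-\Lambda\delta_{IJ}-S_{IJ}),\\
\label{trk.eq}\partial_t\tr k&=-\Delta n+nQ,\qquad Q:=|k|^2-\Lambda+S_{00}.
\end{align}
Here $Ric_{IJ}=e_C\gamma_{IJC}-e_I\gamma_{CJC}+\gamma*\gamma$, the last term being quadratic with constant coefficients.
\end{lemma}
\begin{proof}
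By \eqref{gauge}, $[\partial_t,e_I]=n{\bf D}_{e_0}e_I-{\bf D}_{e_I}(ne_0)=nk_{IC}e_C$, which is \eqref{e.eq}. Since $\partial_tg=-2nk$, the connection of $g$ varies by
\[
g\big((\partial_t\nabla)_{e_I}e_J,e_B\big)=\nabla_B(nk)_{IJ}-\nabla_J(nk)_{IB}-\nabla_I(nk)_{JB}.
\]
Varying the metric and the three frame vectors in $g(\nabla_{e_I}e_J,e_B)$ adds $nk_{IC}\gamma_{CJB}+\nabla_I(nk)_{JB}$. This gives \eqref{gamma.eq}. Equations \eqref{k.eq} and \eqref{trk.eq} are the standard $1+3$ expressions for ${\bf Ric}_{IJ}$ and ${\bf Ric}_{00}$ \cite[Chapter VI]{CB}. The usual term $-2nk_{IC}k_{CJ}$ is cancelled by the motion \eqref{e.eq} of the frame. The formula for $Ric_{IJ}$ is the definition of curvature, written in the frame.
\end{proof}

Wherever $u\neq e_0$, define $\theta>0$ and a unit vector $\xi\in\mathbb R^3$ by $u=\cosh\theta\,e_0+\sinh\theta\,\xi_Ie_I$, and set
\[
\zeta=\frac{c}{1+c^2}\log\rho,\qquad\beta=\tanh\theta,\qquad e_\xi=\xi_Ie_I,\qquad\Pi_{IJ}=\delta_{IJ}-\xi_I\xi_J .
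\]

\begin{lemma}
The fluid variables satisfy
\begin{align}
\label{zeta.eq}(e_0+\beta e_\xi)\zeta+c(\beta e_0+e_\xi)\theta+c\beta\,\Pi_{IJ}e_I\xi_J&=c\,\tr k-c\beta\xi_J(a_J+\gamma_{IJI}),\\
\label{theta.eq}(e_0+\beta e_\xi)\theta+c(\beta e_0+e_\xi)\zeta&=\beta k_{IJ}\xi_I\xi_J-\xi_Ja_J,\\
\label{xi.eq}(e_0+\beta e_\xi)\xi_I+\frac{c\beta}{\sinh^2\theta}\Pi_{IJ}e_J\zeta&=\Pi_{IJ}(k_{JC}\xi_C-\beta^{-1}a_J)-\beta\xi_C\xi_J\gamma_{CJI}.
\end{align}
\end{lemma}
\begin{proof}
The parts of ${\bf D}^\mu T_{\mu\nu}=0$ parallel and orthogonal to $u$ are
\begin{align}\label{Euler}
u\zeta+c\,\mathrm{div}\,u=0,\qquad {\bf D}_uu+c\big(\mathrm{grad}\,\zeta+(u\zeta)u\big)=0 .
\end{align}
The orthogonal complement of $u$ is spanned by $m=\sinh\theta\,e_0+\cosh\theta\,e_\xi$ and the $e_I^\perp=\Pi_{IJ}e_J$. For $Z=Z^0e_0+Z^Ce_C$, put $b_I(Z)=Z^0a_I-Z^Ck_{CI}$. Then ${\bf D}_Ze_0=b_I(Z)e_I$ and ${\bf D}_Ze_J=b_J(Z)e_0+Z^C\gamma_{CJI}e_I$, so
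\begin{align*}
{\bf g}({\bf D}_Zu,m)&=Z\theta+\xi_Ib_I(Z),\\
{\bf g}({\bf D}_Zu,e_I^\perp)&=\sinh\theta\,(Z\xi_I+Z^C\xi_J\gamma_{CJI})+\cosh\theta\,\Pi_{IJ}b_J(Z).
\end{align*}
Taking $Z=m$ in the first line and $Z=e_I^\perp$ in the second, and adding, gives
\[
\mathrm{div}\,u=m\theta+\sinh\theta\,\big(\Pi_{IJ}e_I\xi_J+\xi_J(a_J+\gamma_{IJI})\big)-\cosh\theta\,\tr k .
\]
Thus the first equation in \eqref{Euler}, divided by $\cosh\theta$, is \eqref{zeta.eq}. Now take $Z=u$. The $m$ and $e_I^\perp$ components of the second equation, divided by $\cosh\theta$ and $\sinh\theta\cosh\theta$ respectively, are \eqref{theta.eq} and \eqref{xi.eq}.
\end{proof}

\subsection{The reduced variables of the background}

\begin{lemma}\label{lem:background}
The matrix $\tau^{-1}\wt e_I^{\,i}$ is bounded, with bounded inverse, and
\[
\wt\gamma_{IJB}=O(\tau),\qquad\wt k_{IJ}=-H\delta_{IJ}+O(\tau^2),\qquad\inf_{t\ge T}\wt\theta>0 .
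\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{background}. Hence $[\wt e_I,\wt e_J]$ has $\wt g$-length $O(\tau)$. Koszul's formula gives $\wt\gamma=O(\tau)$, and so $\wt{Ric}=O(\tau^2)$. Also $\wt S_{\mu\nu},\wt T_{\mu\nu}=O(\tau^4)$ by \eqref{background}.

For $\wt k$ we follow Wald \cite{W}. The function $V=\sqrt{\det\wt g_{ij}}$ is comparable to $\tau^{-3}$ and satisfies $\partial_tV=-V\tr\wt k$. By \eqref{k.eq}, the trace-free part $\sigma$ of $\wt k$ obeys $\partial_t(V\sigma)=O(\tau^{-1})$, so $\sigma=O(\tau^2)$. The first constraint now gives $(\tr\wt k)^2=9H^2+O(\tau^2)$. As $V\to+\infty$, it follows that $\tr\wt k=-3H+O(\tau^2)$.

Lastly, $\wt\zeta$ has no spatial gradient, so \eqref{Euler} is an ODE for $(\wt u_1,\wt u_2,\wt u_3)$ that admits the zero solution. By uniqueness, $\wt\theta$ vanishes either always or never. Since $\wt\theta\to+\infty$, its infimum is positive.
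\end{proof}

\subsection{The renormalized variables and their equations}

Define $U=(E,\Gamma,K,\nu,\xi)$, $w=(w_+,w_-)$ and $X=(U,w)$ by
\begin{align}\label{variables}
\begin{gathered}
e_I^i=\tau E_I^i,\qquad\gamma_{IJB}=\tau\Gamma_{IJB},\qquad k_{IJ}=-H\delta_{IJ}+\tau K_{IJ},\qquad n=1+\tau^{3/2}\nu,\\
w_\pm=\zeta\pm\theta+\frac{3c\pm1}{1\pm c}Ht .
\end{gathered}
\end{align}
We also write $\lambda_I=e_I\nu$. Since $\frac{3c\pm1}{1\pm c}=\frac{1+A}{c}\mp A$, we have
\begin{align}\label{inverse}
e^\theta=\tau^{-A}e^{(w_+-w_-)/2},\qquad\rho^r=\tau^{1+A}e^{c(w_++w_-)/2}.
\end{align}
By \eqref{background} and Lemma \ref{lem:background}, $\wt X(t)$ is bounded. Fix $\eta>0$ so small that $n\ge\frac12$, $\theta\ge\eta$ and $E$ is invertible on the tube
\[
\mathcal T=\{(t,X):\ t\ge T,\ |X-\wt X(t)|\le\eta\}.
\]

All coefficients and error terms belong to one of two classes.
\begin{itemize}
\item $G$ denotes any smooth function on $\mathcal T$ that is bounded together with each of its $X$-derivatives.
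\item $F$ denotes any function $G_1+\tau^AG_2$, where $G_1,G_2$ are of type $G$ and $G_1$ is independent of $w$.
\end{itemize}
Both classes are closed under sums and products, and every $F$ is a $G$. We write $F\cdot\lambda$ for a sum of terms $F\lambda_I$. By \eqref{inverse},
\begin{align}\label{q}
q:=e^{-2\theta}=\tau^{2A}e^{w_--w_+},\qquad\beta=\frac{1-q}{1+q},\qquad s:=\tau^A\sinh\theta=\tfrac12e^{(w_+-w_-)/2}(1-q),
\end{align}
and $q\le e^{-2\eta}$ on $\mathcal T$. Hence $s$ and $s^{-1}$ are of type $G$, and
\begin{align}\label{f.beta}
f(\beta)=f(1)+\tau^{2A}G\qquad\text{for every $f$ that is smooth on $(0,1]$.}
\end{align}
In particular, $f(\beta)$ is of type $F$. We also have $\rho=\tau^{4+2A}G$ and $u_\mu=\tau^{-A}G$, so
\begin{align}\label{sizes}
S_{\mu\nu},T_{\mu\nu}=\tau^4G,\qquad v_\mu=\tau G,\qquad\rho^{2r}=\tau^{2+2A}G .
\end{align}

\begin{lemma}\label{lem:system}
As long as $(t,X)\in\mathcal T$, the geometric variables satisfy
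\begin{align}
\label{E}\partial_tE_I^i&=\tau F,\\
\label{Gamma}\partial_t\Gamma_{IJB}&=n(e_BK_{IJ}-e_JK_{IB})+\tau F+\tau^{1/2}F\cdot\lambda,\\
\label{K}\partial_tK_{IJ}+2HK_{IJ}+HK_{CC}\delta_{IJ}&=n(e_C\Gamma_{IJC}-e_I\Gamma_{CJC})-\tau^{1/2}e_I\lambda_J\\
\notag&\qquad+\tau F+\tau^{3/2}F\cdot\lambda+\tau^3G,\\
\label{nu}\partial_t\nu+\tfrac12H\nu&=e_I\lambda_I+\tau^{1/2}F+\tau F\cdot\lambda+\tau^{5/2}G,\\
\label{mom}e_IK_{IJ}&=-\tau^{1/2}\lambda_J+\tau F+\tau^3G,
\end{align}
and the fluid variables satisfy
\begin{align}
\label{w}\partial_tw_\pm+\frac{n}{1\pm c\beta}\Big[(\beta\pm c)e_\xi w_\pm+c\beta\,\Pi_{IJ}e_I\xi_J\Big]&=\tau F+\tau^{3/2}F\cdot\lambda+\tau^{2A}G,\\
\label{xi}\partial_t\xi_I+n\beta\Big[e_\xi\xi_I+\frac{c\,\tau^{2A}}{2s^2}\Pi_{IJ}e_J(w_++w_-)\Big]&=\tau F+\tau^{3/2}F\cdot\lambda .
\end{align}
The functions $F,G$ are the same for every solution, including the background.
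\end{lemma}
\begin{proof}
We use $e_In=\tau^{3/2}\lambda_I$, $\nabla k=\tau\nabla K$, \eqref{sizes} and
\begin{align}\label{nk}
nk_{IJ}=-H\delta_{IJ}+\tau F .
\end{align}
Dividing \eqref{e.eq} and \eqref{gamma.eq} by $\tau$ gives \eqref{E} and \eqref{Gamma}. Dividing \eqref{k.eq} by $\tau$ gives \eqref{K}, because
\[
\tr k\,k_{IJ}-\Lambda\delta_{IJ}=-\tau H(3K_{IJ}+K_{CC}\delta_{IJ})+\tau^2K_{CC}K_{IJ}.
\]
The gauge condition gives $e_J\tr k=-e_Jn$, so the second constraint in \eqref{constraints} is \eqref{mom}. With \eqref{trk.eq}, it also gives $\partial_tn=\Delta n-(nQ-\wt Q)$. Now $Q=-2H\tau K_{CC}+\tau^2|K|^2+S_{00}$ and $\tau\wh K_{CC}=1-n$. Therefore
\[
nQ-\wt Q=(n-1)Q+(Q-\wt Q)=2H(n-1)+\tau^2F+\tau^4G,
\]
and \eqref{nu} follows on dividing by $\tau^{3/2}$.

The sum and difference of \eqref{zeta.eq} and \eqref{theta.eq} have left-hand sides
\[
\big[(1\pm c\beta)e_0+(\beta\pm c)e_\xi\big](\zeta\pm\theta)+c\beta\,\Pi_{IJ}e_I\xi_J .
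\]
Multiply them by $n/(1\pm c\beta)$. By \eqref{nk} and \eqref{f.beta}, the right-hand sides become
\[
-H\frac{3c\pm\beta}{1\pm c\beta}+\tau F+\tau^{3/2}F\cdot\lambda=-H\frac{3c\pm1}{1\pm c}+\tau^{2A}G+\tau F+\tau^{3/2}F\cdot\lambda .
\]
The definition of $w_\pm$ removes the constant, and we obtain \eqref{w}. Finally, \eqref{xi} is $n$ times \eqref{xi.eq}, since $\Pi_{IJ}k_{JC}\xi_C=\tau\Pi_{IJ}K_{JC}\xi_C$.
\end{proof}

The background has no spatial derivatives. Subtracting its equations therefore only puts hats on the differentiated unknowns, on the linear terms containing $H$, and on the free-standing $F$ and $G$. The coefficients of spatial derivatives, including those of $\lambda$, do not change.

\section{Total energy and bootstrap assumption}\label{sec:boots}

Let $W_\pm=\tau^A\wh w_\pm$. We abbreviate $f^\iota=Y^\iota\wh f$. For $\nu,\lambda,W$, which vanish on the background, this is $Y^\iota f$. For $M\ge1$, the total energy is $\cE_M^2=\cE_{geom}^2+\cE_{fluid}^2$, where
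\begin{align*}
\cE_{geom}^2&=\sum_{|\iota|\le M}\int|E^\iota|^2+\tfrac12|\Gamma^\iota|^2+|K^\iota|^2+(\nu^\iota)^2,\\
\cE_{fluid}^2&=\sum_{|\iota|\le M}\int(1+c\beta)(W_+^\iota)^2+(1-c\beta)(W_-^\iota)^2+2s^2|\xi^\iota|^2 .
\end{align*}
We also put $\cD_M=\|\lambda\|_{H^M}$.

The bootstrap assumption is that a smooth solution exists on $[T,T_{Boot})\times\Sp$, in the gauge \eqref{gauge}, with
\begin{align}\label{boots}
\|\wh X\|_{W^{1,\infty}}+\|\nu\|_{W^{2,\infty}}\le\eta .
\end{align}
Then $(t,X)\in\mathcal T$, and $\cE_M$ is equivalent to $\|\wh U\|_{H^M}+\tau^A\|\wh w\|_{H^M}$, uniformly in $t$. The constants below do not depend on $T_{Boot}$.

\section{Future stability estimates}\label{sec:est}

\subsection{Basic estimates}

We use two of Moser's inequalities \cite[Chapter 13, \S3]{Tay}. For $M\ge1$ and $|\iota|\le M$,
\begin{align}
\label{Moser1}\|Y^\iota(fh)-fY^\iota h\|_{L^2}&\le C\big(\|f\|_{W^{1,\infty}}\|h\|_{H^{M-1}}+\|f\|_{H^M}\|h\|_{L^\infty}\big),\\
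\label{Moser2}\|\Phi(f)-\Phi(0)\|_{H^M}&\le C\|f\|_{H^M}.
\end{align}
In \eqref{Moser2}, $f$ takes values in a closed ball centered at $0$, and $C$ depends on $M$, the radius, and the $C^M$ norm of $\Phi$ on that ball.

\begin{lemma}\label{lem:basic}
Assume \eqref{boots}. For $M\ge1$, $|\iota|\le M$ and any smooth $f$,
\begin{gather}
\label{hat}\|\wh G\|_{H^M}\le C\|\wh X\|_{H^M}\le C\tau^{-A}\cE_M,\qquad\|\wh F\|_{H^M}\le C\cE_M,\\
\label{comm}\|Y^\iota(Fe_If)-Fe_IY^\iota f\|_{L^2}\le C\tau\big(\|f\|_{H^M}+\cE_M\|f\|_{W^{1,\infty}}\big),\\
\label{IBP}\Big|\int G\,e_If\Big|\le C\tau\|f\|_{L^1}.
\end{gather}
\end{lemma}
\begin{proof}
The bound for $\wh G$ is \eqref{Moser2} with $\Phi=G(t,\wt X(t)+\cdot\,)$. For $F=G_1+\tau^AG_2$, the same inequality gives $\|\wh F\|_{H^M}\le C\|\wh U\|_{H^M}+C\tau^A\|\wh X\|_{H^M}\le C\cE_M$.

By \eqref{boots}, every $G$ is bounded in $W^{1,\infty}$. Write $Fe_I=\tau F^iY_i$, with $F^i=FE_I^i$ of type $F$. The commutator in \eqref{comm} equals
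\[
\tau\big\{Y^\iota(\wh F^iY_if)-\wh F^iY^\iota Y_if\big\}+\tau F^i[Y^\iota,Y_i]f .
\]
Apply \eqref{Moser1} and \eqref{hat} to the first term. In the second, $[Y^\iota,Y_i]$ is a linear combination of words of length $|\iota|$. This proves \eqref{comm}. Since the $Y_i$ are divergence free, $\int Ge_If=-\tau\int fY_i(GE_I^i)$, which gives \eqref{IBP}.
\end{proof}

In the next two subsections we fix $M\ge2$, write $\cE=\cE_M$ and $\cD=\cD_M$, and let $O_{L^2}(b)$ denote a function with $L^2$ norm at most $Cb$. Let $|\iota|\le M$. By \eqref{comm} and \eqref{boots},
\begin{align}\label{comm2}
Y^\iota(Fe_If)=Fe_IY^\iota f+O_{L^2}(\tau\cE)\qquad\text{for every component $f$ of $(\wh U,W)$.}
\end{align}
Taking $f=\nu$ here, and $f=\lambda_J$ in \eqref{comm}, where $\|\lambda\|_{W^{1,\infty}}\le C$ by \eqref{boots}, we get
\begin{align}\label{comm3}
\begin{gathered}
\lambda_I^\iota=e_I\nu^\iota+O_{L^2}(\tau\cE),\qquad Y^\iota(F\cdot\lambda)=O_{L^2}(\cE+\cD),\\
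Y^\iota e_I\lambda_J=e_I\lambda_J^\iota+O_{L^2}\big(\tau(\cE+\cD)\big).
\end{gathered}
\end{align}
We denote by $\fR$ any term that is $O_{L^2}(\tau^\kappa(\cE+\cD))$. By \eqref{hat}, the $Y^\iota$ derivatives of $\tau^{1/2}\wh F$, $\tau^{5/2}\wh G$ and $\tau^{2A}\wh G$ are $O_{L^2}(\tau^\kappa\cE)$. Thus, once the background is subtracted and $Y^\iota$ is applied, every schematic term in Lemma \ref{lem:system} is an $\fR$.

\subsection{Energy estimate for the geometric variables}

\begin{proposition}\label{prop:geom}
Assume \eqref{boots}. Then
\[
\tfrac12\tfrac{d}{dt}\cE_{geom}^2+\cD^2\le C\tau^\kappa\cE(\cE+\cD).
\]
\end{proposition}
\begin{proof}
Subtract the background from \eqref{E}--\eqref{mom} and apply $Y^\iota$. By \eqref{comm2} and \eqref{comm3},
\begin{align*}
\partial_tE^\iota&=\fR,\\
\partial_t\Gamma^\iota_{IJB}&=n(e_BK^\iota_{IJ}-e_JK^\iota_{IB})+\fR,\\
\partial_tK^\iota_{IJ}+2HK^\iota_{IJ}+HK^\iota_{CC}\delta_{IJ}&=n(e_C\Gamma^\iota_{IJC}-e_I\Gamma^\iota_{CJC})-\tau^{1/2}e_I\lambda^\iota_J+\fR,\\
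\partial_t\nu^\iota+\tfrac12H\nu^\iota&=e_I\lambda^\iota_I+\fR,
\end{align*}
and
\begin{align}\label{mom.diff}
e_IK^\iota_{IJ}=-\tau^{1/2}\lambda^\iota_J+O_{L^2}(\tau^\kappa\cE).
\end{align}
Multiply the four evolution equations by $E^\iota$, $\frac12\Gamma^\iota_{IJB}$, $K^\iota_{IJ}$ and $\nu^\iota$, add them, and integrate. The terms containing $H$ are nonnegative and can be dropped. The terms $\fR$ contribute at most $C\tau^\kappa\cE(\cE+\cD)$. Since $\Gamma^\iota_{IJB}=-\Gamma^\iota_{IBJ}$, the remaining integrand on the right is
\begin{multline*}
ne_C(K^\iota_{IJ}\Gamma^\iota_{IJC})-ne_I(K^\iota_{IJ}\Gamma^\iota_{CJC})-\tau^{1/2}e_I(K^\iota_{IJ}\lambda^\iota_J)+e_I(\nu^\iota\lambda^\iota_I)\\
+(e_IK^\iota_{IJ})(n\Gamma^\iota_{CJC}+\tau^{1/2}\lambda^\iota_J)-\lambda^\iota_Ie_I\nu^\iota .
\end{multline*}
By \eqref{IBP}, the integral of the first line is at most $C\tau\cE(\cE+\cD)$. By \eqref{mom.diff} and \eqref{comm3}, that of the second is at most $-(1+\tau)\|\lambda^\iota\|_{L^2}^2+C\tau^\kappa\cE(\cE+\cD)$. Sum over $|\iota|\le M$.
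\end{proof}

\subsection{Energy estimates for the fluid variables}

\begin{proposition}\label{prop:fluid}
Assume \eqref{boots}. Then
\begin{align}
\label{fluid.top}\tfrac{d}{dt}\cE_{fluid}^2&\le C\tau^\kappa\cE(\cE+\cD),\\
\label{fluid.low}\tfrac{d}{dt}\|\wh w\|_{H^{M-1}}^2&\le C\tau^\kappa\big(\|\wh w\|_{H^{M-1}}^2+\cE^2\big).
\end{align}
\end{proposition}
\begin{proof}
{\it Step 1. Top order.} Subtract the background from \eqref{w} and \eqref{xi}, multiply the former by $\tau^A$, and express both in terms of $W_\pm$ and $\wh\xi$. All coefficients are then of type $F$. This follows from \eqref{f.beta} and from the fact that $s^{-2}$ keeps a factor $\tau^A$. Hence \eqref{comm2} gives
\begin{align*}
\partial_tW^\iota_\pm+AHW^\iota_\pm+\frac{n}{1\pm c\beta}\Big[(\beta\pm c)e_\xi W^\iota_\pm+c\beta\tau^A\Pi_{IJ}e_I\xi^\iota_J\Big]&=\fR,\\
\partial_t\xi^\iota_I+n\beta\Big[e_\xi\xi^\iota_I+\frac{c\,\tau^A}{2s^2}\Pi_{IJ}e_J(W^\iota_++W^\iota_-)\Big]&=\fR .
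\end{align*}
Multiply by $(1\pm c\beta)W^\iota_\pm$ and $2s^2\xi^\iota_I$, and add the three equations. The terms containing $AH$ are nonnegative. The terms with spatial derivatives sum to
\[
\frac n2\sum_\pm(\beta\pm c)\,e_\xi\big[(W^\iota_\pm)^2\big]+n\beta s^2e_\xi\big[|\xi^\iota|^2\big]+nc\beta\tau^A\Pi_{IJ}\,e_I\big[(W^\iota_++W^\iota_-)\xi^\iota_J\big].
\]
By \eqref{IBP}, their integral is at most $C\tau\cE^2$ in absolute value. It remains to differentiate the weights in time. By \eqref{w} and \eqref{boots} we have $|\partial_tw|\le C\tau^\kappa$, so \eqref{q} gives $|\partial_t\beta|+|\partial_ts|\le C\tau^\kappa$. This proves \eqref{fluid.top}.

{\it Step 2. One order below.} Let $|\iota|\le M-1$, and read \eqref{w} as a scalar equation for $\wh w_\pm$. By \eqref{comm2}, the terms $Y^\iota(Fe_I\wh\xi_J)$ and $Y^\iota(F\cdot\lambda)$ are now $O_{L^2}(\tau\cE)$. Using \eqref{comm} at order $M-1$ with $f=\wh w_\pm$, we obtain
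\[
\partial_tw^\iota_\pm+n\frac{\beta\pm c}{1\pm c\beta}\,e_\xi w^\iota_\pm=O_{L^2}\big(\tau\|\wh w\|_{H^{M-1}}+\tau^\kappa\cE\big).
\]
Multiplying by $w^\iota_\pm$, integrating and using \eqref{IBP} gives \eqref{fluid.low}.
\end{proof}

\subsection{Global existence}

\begin{proposition}\label{prop:global}
If $\eps$ is sufficiently small, then $T_{Boot}$ can be taken to be $+\infty$, the estimate \eqref{main.est} holds, and
\begin{align}\label{global}
\cE_N(t)+\|\wh X(t)\|_{H^{N-1}}\le C\eps .
\end{align}
The region $[T,+\infty)\times\Sp$ is the whole future of $\Sigma_T$ in the maximal development.
\end{proposition}
\begin{proof}
On $\Sigma_T$, the variables $(w,\xi)$ are smooth functions of $(v_I,\rho^{2r})$ near the background value, because $\wt\theta(T)>0$. So \eqref{Moser2} gives $\cE_N(T)\le C\eps$. By Lemma \ref{lem:local}, the bootstrap assumption holds for some $T_{Boot}>T$. Take $T_{Boot}$ maximal.

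Add the estimate of Proposition \ref{prop:geom} to half of \eqref{fluid.top}, and absorb $\cD$ by Young's inequality. This gives $\frac{d}{dt}\cE_M^2\le C\tau^\kappa\cE_M^2$. Gronwall's inequality, applied to this and then to \eqref{fluid.low}, yields
\begin{align}\label{apriori}
\cE_M(t)+\|\wh w(t)\|_{H^{M-1}}\le C_M\,\cE_M(T),\qquad t\in[T,T_{Boot}),\quad M\ge2 .
\end{align}
For $M=4$, Sobolev embedding bounds the left-hand side of \eqref{boots} by $C\eps\le\eta/2$.

Suppose that $T_{Boot}<+\infty$. By \eqref{apriori}, all spatial derivatives of $X$ are bounded on $[T,T_{Boot})$, and by Lemma \ref{lem:system} so are all mixed derivatives. The solution thus extends smoothly to $t=T_{Boot}$, with values in $\mathcal T$, and induces there a smooth data set satisfying the constraints. Lemma \ref{lem:local} continues it further. The two pieces join smoothly, because the equations determine all time derivatives from the spatial ones. By continuity \eqref{boots} persists beyond $T_{Boot}$, a contradiction.

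Now \eqref{global} is \eqref{apriori} with $M=N$. By \eqref{variables}, $\cN_N^{geom}\le C\cE_N^2$. By \eqref{sizes} and \eqref{hat}, $\cN_{N-1}^{fluid}\le C\|\wh X\|_{H^{N-1}}^2$ and $\cN_N^{fluid}\le C\tau^{-2A}\cE_N^2$. This proves \eqref{main.est}.

Finally, along a future directed causal geodesic with tangent $P$,
\[
\frac{d}{dt}\log P^0=\frac{n\,(k_{IJ}P^IP^J-a_IP^IP^0)}{(P^0)^2}\le C\tau .
\]
So $P^0$ is bounded, and the affine parameter tends to infinity with $t$. Such a geodesic therefore cannot leave $[T,+\infty)\times\Sp$. Every point to the future of $\Sigma_T$ in the maximal development lies on a timelike geodesic issuing from $\Sigma_T$, and the last claim follows.
\end{proof}

\section{The asymptotic behavior at infinity}\label{sec:asym}

\begin{proposition}\label{prop:asym}
The solution of Proposition \ref{prop:global} satisfies \eqref{improved}--\eqref{lim.rho}, with limits bounded by $C\eps$ in $H^{N-2}$.
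\end{proposition}
\begin{proof}
Write $\|\cdot\|$ for the norm of $H^{N-2}$, which is an algebra, and $G\cdot eX$ for a sum of terms $Ge_If$ with $f$ a component of $X$. By \eqref{global} and \eqref{hat},
\begin{align}\label{low}
\|\wh G\|\le C\eps,\qquad\|G\cdot eX\|+\|e_I\lambda_J\|\le C\eps\tau .
\end{align}

{\it Step 1. The geometry.} By \eqref{K} and \eqref{low},
\[
\|\partial_t\wh K_{IJ}+2H\wh K_{IJ}+H\wh K_{CC}\delta_{IJ}\|\le C\eps\tau .
\]
The trace-free part of $\wh K$ is damped at the rate $2H$, and its trace at the rate $5H$. Both rates exceed $H$, so $\|\wh K\|\le C\eps\tau$. As $\wh k=\tau\wh K$ and $\wh n=-\tr\wh k$, this is \eqref{improved}. Next, \eqref{e.eq} gives
\[
\partial_t\wh E_I^i=(n\wh k_{IC}+\wh n\,\wt k_{IC})E_C^i+(\wt k_{IC}+H\delta_{IC})\wh E_C^i .
\]
By \eqref{improved} and Lemma \ref{lem:background}, it follows that
\begin{align}\label{dt1}
\|\partial_t(\tau^{-1}\wh e_I^{\,i})\|\le C\eps\tau^2 .
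\end{align}

{\it Step 2. The fluid.} We have $\tau^{-1}v_I=z\xi_I$, where $z=\tau^{-1}\rho^r\sinh\theta$ is of type $G$ and $\partial_t\log z=H+c\,\partial_t\zeta+\beta^{-1}\partial_t\theta$. Multiplying \eqref{theta.eq} by $n/\beta$ and using \eqref{nk}, we find
\begin{align}\label{z}
\partial_t\log z=\tau G+G\cdot eX .
\end{align}
By \eqref{xi}, $\partial_t\xi_I$ has the same form, and hence so does $\partial_t(\tau^{-1}v_I)$.

By \eqref{inverse}, $\tau^{-1}v_0=-\tau^{-1}\rho^r\cosh\theta$ and $\tau^{-2-2A}\rho^{2r}$ are smooth functions of $w$ and $\tau^{2A}$. By \eqref{w}, their time derivatives have the form $\tau G+\tau^{2A}G+G\cdot eX$. Subtracting the background and using \eqref{low}, we obtain
\begin{align}\label{dt2}
\|\partial_t(\tau^{-1}\wh v_I)\|\le C\eps\tau,\qquad\|\partial_t(\tau^{-1}\wh v_0)\|+\|\partial_t(\tau^{-2-2A}\wh{\rho^{2r}})\|\le C\eps(\tau+\tau^{2A}).
\end{align}

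The bounds \eqref{dt1} and \eqref{dt2} are integrable in $t$. So the four quantities being differentiated converge in $H^{N-2}$, and by \eqref{main.est} their limits have norm at most $C\eps$. Integrating over $[t,+\infty)$ gives \eqref{lim.e}--\eqref{lim.rho}.
\end{proof}

\begin{remark}\label{rem:tilt}
Since $|\partial_tw|+|\partial_t\xi|\le C\tau^\kappa$, the variables $w,\xi$ have uniform limits $w^\infty,\xi^\infty$. By \eqref{inverse},
\[
e^{-AHt}(u_0,u_I)\longrightarrow\tfrac12e^{(w_+^\infty-w_-^\infty)/2}\,(-1,\xi_I^\infty).
\]
The limit is null and nowhere zero, so the perturbed fluid has extreme tilt at every point.
\end{remark}

\appendix

\section{Local existence in the parabolic gauge}\label{app:local}

We use two classical results.
\begin{enumerate}
\item[(a)] A smooth data set with $\rho>0$ that satisfies \eqref{constraints} has a smooth maximal globally hyperbolic development solving \eqref{EE}, unique up to isometry, in which every other such development embeds \cite[Chapter IX]{CB}, \cite{CBG}.
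\item[(b)] On a closed manifold, a scalar equation $\partial_tf=a^{ij}(t,x,f,df)\partial_i\partial_jf+b(t,x,f,df)$ with smooth coefficients has a unique smooth solution for a short time, provided the initial value is smooth and $a^{ij}$ is positive definite on it \cite[Chapter 15]{Tay}.
\end{enumerate}

\begin{lemma}\label{lem:local}
Let $t_0\ge T$. Consider data as in (a), with a smooth orthonormal frame and with $1+\tr\wt k(t_0)-\tr k>0$. Then, near the initial slice and to its future, the development can be written uniquely as $[t_0,t_1)\times\Sp$ in the gauge \eqref{gauge}.
\end{lemma}
\begin{proof}
The lapse condition is a mean curvature flow with a forcing term, cf.\ \cite{EH}. Write the metric near the initial slice in Gaussian form $-dy^2+h_y$, and look for $\Sigma_t$ as the graph $y=f(t,x)$, with $f(t_0,\cdot)=0$. With $g$ the induced metric and $\alpha=(1-|df|_h^2)^{-1/2}$, we have
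\[
n=\alpha\,\partial_tf,\qquad-\tr k=\alpha\,g^{ij}\partial_i\partial_jf+(\text{a smooth function of }x,f,df).
\]
So $n=1+\tr\wt k(t)-\tr k$ is an equation of the type in (b). Initially $\partial_tf>0$, so the graphs form a foliation for a short time. We identify them along their normals, and solve the linear ODE in \eqref{gauge} for the frame.
\end{proof}

\begin{remark}\label{rem:rough}
Suppose that the initial frame is smooth, but $k,\rho,u$ are only in $H^N$ on $\Sigma_T$. Such data are $H^N$ limits of smooth data satisfying the constraints. To see this, replace $k$ by $J_\epsilon k$, where $J_\epsilon$ is a Friedrichs mollifier, and define $T^\epsilon_{0\mu}$ by \eqref{constraints}. Then $T^\epsilon_{0\mu}\to T_{0\mu}$ in $H^N$. For $\mu\ne0$ this uses Friedrichs' lemma: if $L$ is a first order linear operator with smooth coefficients and $f\in H^N$, then $[L,J_\epsilon]f\to0$ in $H^N$. Moreover,
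\[
T_{00}=\rho\cosh^2\theta\,(1+c^2\beta^2),\qquad-\frac{T_{0J}}{T_{00}}=\frac{(1+c^2)\beta}{1+c^2\beta^2}\,\xi_J,
\]
and the last fraction has positive derivative in $\beta\in(0,1)$. So $(\rho,u)\mapsto T_{0\mu}$ is a local diffeomorphism near the background value, and inverting it gives the required smooth fluid data.

The corresponding solutions obey \eqref{global} uniformly in $\epsilon$, and $\partial_tX$ is bounded in $H^{N-2}$. By Arzel\`a--Ascoli, a subsequence converges in $H^{N-1}$, locally uniformly in $t$, to a global solution with the given data. It satisfies \eqref{global} by weak lower semicontinuity. The estimates \eqref{main.est}--\eqref{lim.rho} were deduced from \eqref{global} and the equations alone, so they hold as well.
\end{remark}

\section{Sharpness of the rate for the time component of the velocity}\label{app:sharp}

\begin{proposition}
Let $\frac13<c^2<\frac37$, that is, $0<2A<1$. Every background has perturbations with $\eps$ arbitrarily small for which $e^{(1+2A)Ht}(\wh v_0-\wh v_0^\infty e^{-Ht})$ tends to a nonzero constant. In particular, $\wh v_0-\wh v_0^\infty e^{-Ht}$ is not $O(e^{-2Ht})$.
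\end{proposition}
\begin{proof}
Prescribe on $\Sigma_T$ the data and frame of the background at time $T+\phi_0$, with $\phi_0>0$ small. The solution is the background itself, with $\Sigma_t$ its slice at time $t+\phi(t)$. The lapse is $1+\phi'$, so \eqref{gauge} reads $\phi'=\tr\wt k(t)-\tr\wt k(t+\phi)$. By \eqref{trk.eq} and Lemma \ref{lem:background}, $\partial_t\tr\wt k=\wt Q=O(\tau^2)$. Hence $|\phi'|\le C\tau^2\phi$, and $\phi$ has a limit $\phi_\infty>0$.

We have $v_0=-\tau z-\rho^re^{-\theta}$. By \eqref{z}, both $z$ and $\wt z$ converge at the rate $O(\tau)$. By \eqref{inverse} and Remark \ref{rem:tilt}, $\tau^{-1-2A}\wt\rho^{\,r}e^{-\wt\theta}$ tends to some $L>0$. For the shifted solution the corresponding limit is $Le^{-(1+2A)H\phi_\infty}$. Therefore
\[
\wh v_0-\wh v_0^\infty\tau=\Big(L\big(1-e^{-(1+2A)H\phi_\infty}\big)+o(1)\Big)\tau^{1+2A}+O(\tau^2),
\]
and the first term dominates because $2A<1$.
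\end{proof}

\end{document}
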